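# The routing cost of sparse QAOA circuits on a line of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a line of $N$ qubits, any set of commuting two-qubit gates can be executed with a swap network that exchanges each of the $N(N-1)/2$ pairs once. Many schedulers try to do better by adapting the placement and the routing to a sparse interaction graph. Here we bound what any such scheduler can gain. If every two disjoint sets of $h$ qubits are joined by a gate, we prove that at most $O(hN)$ exchange operations and $O(h)$ layers can be saved. The dependence on $h$ of the first bound is optimal. As an application, we consider the Quantum Approximate Optimization Algorithm on random $d$-regular graphs. For large fixed $d$, the best schedule for one round has $\big(\frac12-\Theta(\frac{\log d}{d})\big)N^2$ SWAP gates, and the least SWAP depth is $\big(1-\Theta(\frac{\log d}{d})\big)N$, although only $dN/2$ logical gates are executed.

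## I. Introduction

A compiler for a quantum processor has to move qubits until the operands of each gate are connected. This overhead is especially severe for the Quantum Approximate Optimization Algorithm (QAOA) [1] on a linear array. Guerreschi and Park [2] gave an optimal routing rule for one layer of disjoint gates and used it to schedule QAOA on random 3-regular graphs. They observed a quadratic number of SWAP gates, asked how far their schedules were from the global optimum, and called for a tighter lower bound than their heuristic estimate. Since then, swap networks [3–5], optimized placements and routing heuristics [6–9], and exact methods and hardness results [10, 11] have been developed.

Lower bounds have advanced less. The optimal SWAP depth is known for the complete graph [5]. Counting the adjacencies created by a SWAP gives a bound that is only linear in $N$ for graphs of bounded degree [11]. A bound based on linear arrangements [12] gives the order $N^2$ for expanders, but not the constant. A theorem on partial orders [13] implies that, for strong expanders, about half of all pairs must become adjacent, and the fraction one half is sharp for general partial orders. To our knowledge, these results leave open whether a scheduler can beat the full swap network by a fixed factor on all graphs of bounded degree.

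We show that it cannot, and we determine the order of the possible saving. The bound allows any initial placement, any order of the gates and unlimited look-ahead. Its starting point is that the trajectories of the qubits form a family of plane curves, and many tangencies among curves force many crossings [14, 15]. Our main technical step is to apply this fact locally, in space and in time, at a scale set by the number of gates that the schedule saves.

Finally, we construct schedules whose saving has the matching order, and we apply both bounds to QAOA on random regular graphs.

## II. Schedules for commuting gates and their cost

The interaction graph $G$ has one node for each of $N$ logical qubits and one edge for each gate. All gates commute. We use the following terms.

**Schedule.** A sequence of orderings of the qubits along the line at times $0,1,\dots,T$. The first ordering is arbitrary, and consecutive orderings differ by one SWAP of neighbors.

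**Meeting.** Two qubits meet if they are adjacent at some time. A schedule implements $G$ if the endpoints of every edge meet.

**Cost.** $S(G)$ is the least $T$ of a schedule that implements $G$. $D(G)$ is the least number of layers of disjoint SWAPs, with logical gates executed between layers. Thus $S(G)\le ND(G)/2$.

**Hole.** A pair of disjoint sets of nodes with no edge between them. We denote by $h(G)$ the least integer $h\ge1$ such that no hole has $h$ nodes on each side.

A schedule can be restricted to a subset of the qubits by keeping their relative order. This preserves their meetings and the number of times each of their pairs is swapped. In particular, additional idle qubits on the line do not help to evade the lower bounds below.

## III. Lower bound in terms of holes

Our main result holds for every interaction graph.

**Theorem 1.** *There is an absolute constant $C$ such that every graph $G$ on $N$ nodes satisfies*
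$$
S(G)\ \ge\ \binom N2-C\,h(G)\,N,\qquad D(G)\ \ge\ N-1-2C\,h(G).
$$

The second inequality follows from the first. We outline the two parts of the argument here and give the proofs in Appendices A and B.

### A. Pairs that are never exchanged

Call a pair of qubits *unswapped* if no SWAP acts on the two of them together. An unswapped pair may still meet. Call two disjoint sets *separated* if no qubit of one meets a qubit of the other. We derive the following auxiliary statement from a theorem of Pach, Rubin and Tardos [15]. Partitions of a related kind are known for pseudo-segments [16].

**Lemma 1.** *For every $0<\delta<1$ and $K\ge1$ there is an integer $M$ with the following property. Let $m\ge M$, and consider a schedule with at most $m$ qubits and at most $Km^2$ SWAPs. Then the qubits can be divided into at most $M$ classes so that all but at most $\delta m^2$ of the unswapped pairs have their two qubits in separated classes.*

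### B. Finding the right scale

Applied to the whole line, Lemma 1 says nothing once the unswapped pairs are a vanishing fraction of all pairs. That is the regime of Theorem 1. We therefore look for a smaller set of qubits in which unswapped pairs are dense.

The difficulty is that the qubits of this set may be swapped with each other too often for the lemma to apply. We overcome this by giving each of the offending qubits a time window, outside which its possible meetings are confined to two known sets. The windows that one qubit receives from different sets have bounded overlap. An averaging argument then produces a short auxiliary schedule, in which Lemma 1 finds a hole.

## IV. Construction of shorter schedules

### A. Saving gates

Suppose that $(L_1,R_1),\dots,(L_s,R_s)$ are holes with no node in common. Start from the order $L_1,R_1,\dots,L_s,R_s$, followed by the other qubits. Sort it into the order in which every pair is reversed, except that each $L_j$ stays to the left of $R_j$. The endpoints of every edge are exchanged along the way, so
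$$
S(G)\le\binom N2-\sum_j|L_j||R_j|. \tag{1}
$$

With a single hole this gives $S(G)\le\binom N2-(h(G)-1)^2$. Together with Theorem 1 we obtain a characterization: *a sequence of graphs has $S(G)=(\frac12-o(1))N^2$ if and only if $h(G)=o(N)$.*

The term $hN$ in Theorem 1 cannot be reduced in order. A complete multipartite graph with parts of size $k\ge2$ has $h=\lfloor k/2\rfloor+1$, and reversing only the order of its parts saves $(k-1)N/2$ gates.

For graphs of maximum degree $d$, many disjoint holes can be found by random labeling, an idea used for bipartite graphs in [17, 18].

> **Algorithm 1: reversal with holes** (parameter $0<\alpha<1$)
>
> 1. Set $q=(1-\alpha)^2(\ln d)/d$ and $s=\lfloor\alpha/q\rfloor$.
> 2. Independently, put each node in one of $L_1,\dots,L_s$, each with probability $q$, or leave it unlabeled.
> 3. Put each unlabeled node in $R_j$ for the first $j$, if any, such that it has no neighbor in $L_j$.
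> 4. Output the schedule used for Eq. (1).

### B. Saving layers

To reduce the depth, one can truncate the odd–even swap network and choose a placement for which the omitted layers contain no edge of $G$ [6, 7]. We prove that such a placement exists for $\Omega(N\log d/d)$ omitted layers. Both constructions are analyzed in Appendix C.

**Theorem 2.** *Let $G$ have $N$ nodes and maximum degree at most $d$.*

*(a) If $d$ is large in terms of $\alpha$, the expected number of SWAPs in Algorithm 1 is at most*
$$
\binom N2-(1-\alpha)^4\,\frac{\ln d}{d}\,N(N-1-d).
$$

*(b) If $d$ is large, $N$ is large in terms of $d$, and $G$ has an independent set of at least $N\ln d/(20d)$ nodes, then $D(G)\le N-N\ln d/(700d)$.*

## V. Scheduling QAOA on random regular graphs

The phase operator of QAOA for MaxCut on $G$ is $\prod_{(u,v)\in G}\exp(-i\gamma Z_uZ_v)$, so $S(G)$ and $D(G)$ measure the routing cost of one round. Let $G$ be a uniformly random $d$-regular graph. In this section $d$ is fixed, and statements hold with probability tending to one as $N\to\infty$.

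A first-moment calculation, given in Appendix D, shows that $h(G)\le\lceil4N\ln d/d\rceil$. For large $d$, the graph also has an independent set of $(2-o_d(1))N\ln d/d$ nodes [19]. Theorems 1 and 2 therefore give the following.

**Theorem 3.** *There are absolute constants $c_1,c_2,d_0>0$ such that, for $d\ge d_0$, a random $d$-regular graph satisfies*
$$
\Big(\frac12-c_2\frac{\ln d}{d}\Big)N^2\le S(G)\le\Big(\frac12-c_1\frac{\ln d}{d}\Big)N^2,
$$
$$
\Big(1-c_2\frac{\ln d}{d}\Big)N\le D(G)\le\Big(1-c_1\frac{\ln d}{d}\Big)N .
$$

Appendix D contains two further bounds.

**Incomplete rounds.** Experiments sometimes execute only the gates that fit in a given routing budget [9]. Any schedule with $T$ SWAPs executes at most a fraction $2T/N^2+o_d(1)$ of the gates. A truncated swap network with a random placement attains this fraction in expectation, up to the error term.

**Degree three.** Theorem 1 is not informative for the 3-regular graphs of [2], because $C$ is very large. For these graphs an elementary argument gives
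$$
S(G)\ge \frac{N^2}{52}-\frac N2. \tag{2}
$$
The heuristic bound of [2] approximates one twelfth of the minimum profile of the adjacency matrix. That profile is at most $N$ times the pathwidth, which is at most $(\frac16+o(1))N$ for cubic graphs [20]. Evaluated exactly, their estimate is therefore at most $(\frac1{72}+o(1))N^2$.

## VI. Conclusions

For QAOA on random regular graphs of large degree, we have found the leading term of the optimal routing cost on a line and the order of the first correction, both in gate count and in depth. The full swap network is optimal up to a factor $1+\Theta(\log d/d)$. For any interaction graph, it is asymptotically optimal in gate count exactly when there is no hole of linear size.

These results are asymptotic. We have not determined the coefficient of $\log d/d$, nor the leading constant for $d=3$. The bounds concern routing by SWAP gates, and do not apply to circuits that are resynthesized from CNOT gates or that use teleportation.

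## Appendix A: Proof of the partition lemma

We use the following result [15, Corollary 4]. Take the graphs of $n$ continuous functions on $\mathbb R$, with no three through a common point and no two sharing infinitely many points. Two of them *touch* if they have exactly one common point and do not cross there. If $tn$ pairs touch and $t$ exceeds an absolute constant, then there are $\Omega(nt\sqrt{\log t/\log\log t})$ crossing points.

Draw a schedule with $n$ qubits and $X$ SWAPs as $n$ such curves, with one crossing per SWAP. Let $Y$ be the number of unswapped pairs that meet. For each of them, bend one of the two curves to touch the other once while they are adjacent, at an abscissa used for no other event. The quoted result shows that for every $\gamma>0$ there is $t_\gamma\ge1$ such that every schedule satisfies
$$
Y\le\gamma X+t_\gamma n. \tag{A1}
$$

**Few unswapped pairs come close.** Set
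$$
\gamma=\frac{\delta}{4eK},\qquad \eta=\frac{\delta}{8et_\gamma},\qquad s=\lfloor\eta m\rfloor,\qquad r=2s .
$$
We require $M\ge2/\eta$, so that $s\ge\eta m/2\ge1$. Call a pair *close* if its distance is at most $r$ at some time, and let $Y_r$ count the close unswapped pairs.

Keep each qubit independently with probability $1/r$. A close pair is kept and meets in the restricted schedule with probability at least $r^{-2}(1-1/r)^{r-1}\ge1/(er^2)$. Each SWAP is kept with probability $r^{-2}$. Taking expectations in (A1) gives
$$
Y_r\le e\gamma Km^2+et_\gamma mr\le\delta m^2/2. \tag{A2}
$$

**The classes.** Number the links of the line consecutively. Some residue class modulo $s$ of links carries at most $Km^2/s\le2Km/\eta$ SWAPs, which we call *transfers*. Cutting these links divides the line into at most $2/\eta+2$ segments of at most $s$ positions each.

Choose $\theta>0$ with $2\theta^2+4K\theta/\eta\le\delta/2$. Divide the times into phases by starting a new phase after every $\lceil\theta m\rceil$-th transfer. There are at most $F=1+2K/(\eta\theta)$ phases, and fewer than $\theta m$ transfers occur between times of any one phase.

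Put two qubits in the same class if they visit the same set of segments in each phase. The number of classes is at most $2^{F(2/\eta+2)}$, and we take $M$ at least this large.

Say that two qubits *collide* if, in some phase, they visit equal or neighboring segments. This depends only on their classes. Qubits that meet collide, and so do qubits of the same class. Hence two qubits that do not collide lie in separated classes.

Suppose that two qubits collide in a phase during which one of them takes part in no transfer. That qubit stays in one segment, so the distance is less than $2s$ when the other one visits. The pair is therefore close. In every remaining colliding pair, both qubits take part in transfers within one phase. There are at most $F(2\theta m)^2/2\le\delta m^2/2$ such pairs. Together with (A2), at most $\delta m^2$ unswapped pairs collide. This proves Lemma 1. ∎

## Appendix B: Proof of the lower bound on the number of SWAP gates

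Fix $\varepsilon=1/100$. Let $M$ be given by Lemma 1 for $\delta=\varepsilon^2/2$ and $K=9+\varepsilon^{-5}$. Write $h=h(G)$, and set
$$
C=4M^2/\varepsilon^3,\qquad \mu=2M^2h/\varepsilon^2 .
$$
Suppose that a schedule implements $G$ with $T<\binom N2-ChN$.

Call a SWAP *repeated* if the same pair has been swapped before. Let $x$ be the number of repeated SWAPs, $x_u$ the number of those involving qubit $u$, and $z$ the number of unswapped pairs. Since $T=\binom N2-z+x$, we have $z>x+ChN$. Consequently
$$
x\le z,\qquad \sum_ux_u\le2z,\qquad 2\mu N\le\varepsilon z. \tag{B1}
$$

### 1. Comparison with the full reversal

Label each qubit $u\in\{1,\dots,N\}$ by its initial position, and let $N+1-\pi(u)$ be its final position. A pair $u<v$ is swapped an even number of times exactly when $\pi(u)>\pi(v)$. There are at most $z+x\le2z$ such pairs.

Let $\Pi$ be the set of unswapped pairs $(a,b)$ with $a<b\le\pi(a)$. We may assume that
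$$
|\Pi|\ge z/2. \tag{B2}
$$
To see this, reverse both time and the direction of the line. Meetings and swap counts are unchanged, while qubit $u$ receives the label $\pi(u)$ and the $\pi$-value $u$. An unswapped pair $u<v$ outside $\Pi$ has $\pi(v)<\pi(u)<v$, so it belongs to the set $\Pi$ of the reversed schedule. Thus one of the two schedules satisfies (B2).

Define
$$
A(y)=\{a:\ a<y\le\pi(a)\},\qquad m(y)=|A(y)| .
$$
Every pair $(a,b)\in\Pi$ has $a\in A(b)$. For each $a$, at least $\pi(a)-a$ qubits $v>a$ have $\pi(v)<\pi(a)$. As in the inequality of Diaconis and Graham [21], this gives
$$
\sum_ym(y)=\sum_a\max\{\pi(a)-a,0\}\le2z .
$$
When $y$ increases by one, $A(y)$ gains at most one element and loses at most one. Also, $m(y)\le N-y+1$.

### 2. Blocks

Divide the labels, from left to right, into intervals $J_1,J_2,\dots$ called blocks. If $J_i$ starts at $y_i$, put $m_i=m(y_i)$ and give $J_i$ the length $\ell_i=1+\lfloor\varepsilon m_i\rfloor$. Since $\ell_i\le\max\{1,m_i\}$, no block runs past $N$. On $J_i$ we have $|m(y)-m_i|\le\varepsilon m_i$, and therefore
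$$
\varepsilon\sum_im_i^2\le\sum_i\ell_im_i\le3z. \tag{B3}
$$

Call a block *large* if $m_i\ge\mu$. For a large block, $\ell_i\le2\varepsilon m_i$, and we define two sets:

- $B_i$ consists of the qubits $b\in J_i$ with $x_b\le m_i/\varepsilon$.
- $A_i$ consists of the qubits of $A(y_i)$ that are neither among its $\ell_i$ smallest labels nor among its $\ell_i$ largest $\pi$-values.

These sets are disjoint, and $|A_i|+|B_i|\le m_i$.

Removing the extreme elements ensures that one qubit only appears at comparable scales:
$$
a\in A_i\cap A_j\quad\Longrightarrow\quad m_j\ge\varepsilon m_i. \tag{B4}
$$
Indeed, $a<y_j\le\pi(a)$. If $y_j>y_i$, the $\ell_i$ qubits of $A(y_i)$ with the largest $\pi$-values all belong to $A(y_j)$. If $y_j<y_i$, the $\ell_i$ qubits with the smallest labels do.

Call $(a,b)\in\Pi$ *retained* if it lies in $A_i\times B_i$ for a large block. A pair can fail to be retained in three ways.

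- The qubit $b$ lies in a block that is not large. This affects at most $2\mu N\le\varepsilon z$ pairs.
- The block is large and $b\notin B_i$. Then $m(b)\le2m_i\le2\varepsilon x_b$, so this affects at most $4\varepsilon z$ pairs.
- The block is large and $a\notin A_i$. Since $|A(b)\setminus A_i|\le3\ell_i\le6\varepsilon m_i$, this affects at most $18\varepsilon z$ pairs, by (B3).

At least $z/2-23\varepsilon z$ pairs are therefore retained. From now on we only consider large blocks.

### 3. Time windows

Fix a qubit $a$, and let $U(a)$ be the set of $b$ for which $(a,b)$ is retained. All of $U(a)$ stays to the right of $a$ throughout the schedule. For a block with $a\in A_i$ and a time $t$, define:

- $X^+(t)$, the set of $b\in B_i$ that have on their left, at time $t$, at most $m_i/\varepsilon$ qubits of $U(a)$ from blocks $j>i$;
- $X^-(t)$, defined in the same way with blocks $j<i$.

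Each of these sets is a prefix of $B_i$ in the left-to-right order at time $t$.

**Claim 1.** *If $b\in B_i$ is adjacent to $a$ at time $\tau$, then $b\in X^+(t)$ for all $t\le\tau$, and $b\in X^-(t)$ for all $t\ge\tau$.*

*Proof.* At time $\tau$, every $c\in U(a)\setminus\{b\}$ is to the right of $b$. If $c$ comes from a later block, it also starts to the right of $b$. It can then be to the left of $b$ at a time $t\le\tau$ only if the two are swapped at least twice. If $c$ comes from an earlier block, it starts to the left of $b$. It can then be to the left of $b$ at a time $t\ge\tau$ only if the two are swapped at least twice. At most $x_b\le m_i/\varepsilon$ qubits are swapped with $b$ at least twice. ∎

Call a subset of $B_i$ *thin* if it contains at most $\varepsilon\ell_i$ qubits of $U(a)$. Let $t^+$ be the first time at which $X^+(t)$ is thin, and let $t^-$ be the last time at which $X^-(t)$ is thin. Define
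$$
E_i^\pm(a)=X^\pm(t^\pm),\qquad W_i(a)=\{t:\ t^-<t<t^+\}.
$$
If one of these times does not exist, set $t^+=T+1$ or $t^-=-1$, respectively, and let the corresponding set $E_i^\pm(a)$ be empty. The window $W_i(a)$ may be empty. Claim 1 gives the following property:

$(\ast)$ If $b\in B_i$ is adjacent to $a$ at a time outside $W_i(a)$, then $b\in E_i^+(a)\cup E_i^-(a)$.

**Claim 2.** *For a fixed qubit $a$, each time lies in at most $3\varepsilon^{-4}$ of the windows $W_i(a)$.*

*Proof.* Let $m^*$ be the largest $m_i$ with $a\in A_i$. If $t\in W_i(a)$, neither $X^+(t)$ nor $X^-(t)$ is thin. One of these two prefixes contains the other, so their intersection contains more than $\varepsilon\ell_i$ qubits of $U(a)$. By (B4), $\varepsilon\ell_i\ge\varepsilon^2m_i\ge\varepsilon^3m^*$.

At time $t$, each of these qubits has rank at most $2m_i/\varepsilon+\ell_i\le3m^*/\varepsilon$ from the left within $U(a)$. Different blocks supply disjoint sets of qubits. Hence at most $(3m^*/\varepsilon)/(\varepsilon^3m^*)$ windows contain $t$. ∎

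### 4. Choice of a block

Let $r_i$ count the pairs $(a,t)$ such that $a\in A_i$, $t\in W_i(a)$, and the step from $t-1$ to $t$ is a repeated SWAP involving $a$. By Claim 2 and (B1),
$$
\sum_ir_i\le6\varepsilon^{-4}z .
$$

Let $\Pi_i$ be the set of retained pairs $(a,b)\in A_i\times B_i$ with $b\notin E_i^+(a)\cup E_i^-(a)$. The excluded sets are thin, so the last condition removes at most $\sum_i2\varepsilon\ell_im_i\le6\varepsilon z$ pairs. Using (B3) again,
$$
\sum_i|\Pi_i|\ \ge\ \frac z2-29\varepsilon z\ >\ 9\varepsilon z\ \ge\ \sum_i\big(\varepsilon^2m_i^2+\varepsilon^5r_i\big).
$$
Some large block therefore has $|\Pi_i|>\varepsilon^2m_i^2+\varepsilon^5r_i$. Fix this block and write $m=m_i$. Since $|\Pi_i|\le m^2$,
$$
m\ge\mu,\qquad|\Pi_i|\ge\varepsilon^2m^2,\qquad r_i\le\varepsilon^{-5}m^2. \tag{B5}
$$

### 5. An auxiliary schedule

We now build a schedule on $A_i\cup B_i$. Say that $a\in A_i$ is *parked* at the times outside $W_i(a)$. Let $O_t$ be the ordering that lists the parked qubits first, by label, and then all the others in their original order at time $t$.

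The auxiliary schedule passes through $O_0,\dots,O_T$. It goes from $O_{t-1}$ to $O_t$ in three stages:

1. Each qubit whose window has just ended moves left to its parked place.
2. The original SWAP is applied if both of its qubits are in $A_i\cup B_i$ and are unparked at times $t-1$ and $t$.
3. Each qubit whose window has just begun moves right to its place among the unparked qubits.

We also add excursions. Each $a\in A_i$ is parked at its times $t^\pm$, whenever these lie between $0$ and $T$. On reaching $O_{t^\pm}$, the qubit $a$ moves right until it has just passed the prefix $E_i^\pm(a)$ of $B_i$, and then returns.

This schedule has three properties.

*It is short.* Each $a\in A_i$ makes at most six one-way trips, so the trips cost at most $6m^2$ SWAPs. Of the original SWAPs that are applied, at most $m^2/2$ are not repeated. At most $\ell_im/\varepsilon\le2m^2$ repeated ones involve a qubit of $B_i$, and at most $r_i$ repeated ones remain. By (B5), the total is at most $Km^2$.

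*It preserves meetings between $A_i$ and $B_i$.* A meeting at a time $t\in W_i(a)$ also occurs in $O_t$. By $(\ast)$, any other meeting is reproduced during an excursion of $a$.

*The pairs of $\Pi_i$ remain unswapped.* For $(a,b)\in\Pi_i$, the qubit $a$ is to the left of $b$ in every $O_t$. It does not pass $b$ when it moves to or from its parked place, and its excursions stop before $b$.

Apply Lemma 1 to the auxiliary schedule, which is possible because $m\ge\mu\ge M$. By (B5), at least $\varepsilon^2m^2/2$ pairs of $\Pi_i$ lie in separated classes. One ordered pair $(P,P')$ of separated classes contains at least $\varepsilon^2m^2/(2M^2)$ of them. Each class has at most $m$ members, so
$$
|P\cap A_i|,\ |P'\cap B_i|\ \ge\ \frac{\varepsilon^2m}{2M^2}\ \ge\ h .
$$
By the definition of $h$, some edge of $G$ joins these two sets. Its endpoints meet in the original schedule, and hence in the auxiliary one. This contradicts the separation of $P$ and $P'$, and proves Theorem 1. ∎

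## Appendix C: Proof of the upper bounds

### 1. Number of gates

In Algorithm 1, a node $v$ is unlabeled with probability at least $1-\alpha$. Reveal $L_1,L_2,\dots$ in turn. Whatever the earlier sets are, the next one avoids the neighbors of $v$ with probability at least
$$
\Big(1-\frac q{1-\alpha}\Big)^d\ge\frac12d^{\alpha-1}
$$
for large $d$. Thus an unlabeled node finds no suitable $j$ with probability at most $\exp(-sd^{\alpha-1}/2)$, which is at most $\alpha$ for large $d$.

The set $R_j$ that $v$ joins depends only on the labels of $v$ and its neighbors. Each of at least $N-1-d$ other nodes lies in the corresponding $L_j$ with probability $q$. The expectation of $\sum_j|L_j||R_j|$ is therefore at least $(1-\alpha)^2qN(N-1-d)$. Equation (1) now gives Theorem 2(a). ∎

### 2. Number of layers

Set $s=\lceil20d/\ln d\rceil$ and $k=\lfloor N/(30s)\rfloor$, so that $k\ge N\ln d/(700d)$. The estimates below hold for large $d$, and for $N$ large in terms of $d$.

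**Reduction to an ordering.** The odd–even network alternates the layers $(1,2),(3,4),\dots$ and $(2,3),(4,5),\dots$. In $N$ layers it exchanges every pair once [3, 4]. A qubit starting at an odd position moves right, and one starting at an even position moves left, until it reaches an end of the line.

Two qubits exchanged in the first $k$ layers start at distance less than $2k$. If their starting positions have equal parity, one of them has already reached an end, so both start among the first $3k$ or the last $3k$ positions. It suffices to find an ordering in which:

1. no edge joins positions of opposite parity at distance less than $2k$;
2. no edge lies within the first $3k$ or the last $3k$ positions.

We can then take the ordering reached after $k$ layers as the initial placement and run the remaining $N-k$ layers.

**The ends.** Take an independent set of $\lceil N/s\rceil$ nodes and keep each with probability $1/2$. With probability $1-o(1)$, at least $10k$ are kept. By Jensen's inequality, the expected number of nodes with no kept neighbor is at least $N2^{-d/s-o(1)}$. Hence there is an independent set $I$ of $10k$ nodes such that at least $Nd^{-1/20}$ nodes outside $I$ have no neighbor in $I$.

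Place $I$ on the first and last $3k$ odd positions and on the first and last $2k$ even positions. This secures condition 2. It also secures condition 1 at the even positions just filled.

**Runs and zones.** Divide the remaining odd positions into $s$ consecutive runs whose sizes differ by at most one. Each run has at least $k$ positions. We will fill the runs with sets $L_1,\dots,L_s$, and we write $L_0=L_{s+1}=I$.

An empty even position belongs to *zone* $j$ if the preceding position is in run $j$. Those before all runs are added to zone $1$, and the rest to zone $s$. Each zone has between $N/(3s)$ and $N/s$ positions.

A node outside $I$ *fits* zone $j$ if it has no neighbor in $L_{j-1}\cup L_j\cup L_{j+1}$. Condition 1 holds if every zone is filled with nodes that fit it.

**The odd positions.** Independently, put each node outside $I$ in one of the sets $L_j$, each with probability
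$$
\frac{\lceil N/2\rceil-6k}{s(N-10k)}\le\frac1{2s},
$$
or leave it unlabeled. Conditionally on any of the other sets, three specified sets among $L_1,\dots,L_s$ avoid the neighbors of a given node with probability at least $(1-3/s)^d\ge d^{-1/6}$.

It follows that each zone is fitted by at least $\frac12Nd^{-1/20-1/6}\ge3Nd^{-1/4}$ unlabeled nodes in expectation. Moreover, any family of at least $\sqrt d$ zones contains at least $\sqrt d/4$ zones whose indices lie in $\{2,\dots,s-1\}$ and differ pairwise by at least three. A node fits no zone of the family with probability at most $\exp(-d^{1/3}/4)\le d^{-3}/2$.

Changing one label changes each of these counts by at most $d+1$, and the number of counts depends only on $d$. By the bounded differences inequality, there is an outcome in which all the counts and all the sizes $|L_j|$ are within $o(N)$ of their means. Relabel $o(N)$ nodes so that the sizes match the runs. Then:

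- (a) each zone is fitted by at least $2Nd^{-1/4}$ unlabeled nodes;
- (b) for each family of at least $\sqrt d$ zones, at most $N/d^3$ nodes outside $I$ fit none of them.

Call a node *bad* if it fits none of the zones $3,\dots,s$. Exchange each unlabeled bad node with a different node of $L_1$ that is not bad. By (b), there are enough such nodes. Fitting a zone $j\ge3$ does not depend on $L_1$, so every unlabeled node now fits some zone. At most $2N/d^3$ labels have changed. Thus (a) still holds with $Nd^{-1/4}$, and (b) holds with $4N/d^2$.

**The even positions.** There are as many unlabeled nodes as empty positions. We check Hall's condition, for which it is enough to consider unions of whole zones.

- A nonempty family of fewer than $\sqrt d$ zones has at most $\sqrt d\,N/s\le Nd^{-1/4}$ positions, so (a) applies.
- A larger family that omits a zone omits at least $N/(3s)\ge4N/d^2$ positions, so (b) applies.
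- For the family of all zones, every unlabeled node fits at least one.

The empty positions can therefore be filled with fitting nodes. This proves Theorem 2(b). ∎

## Appendix D: Bounds for random regular graphs

### 1. Size of the holes

Let $d\ge3$ and $k=\lceil4N\ln d/d\rceil$, and fix two disjoint sets of $k$ nodes. In the configuration model, reveal the partners of the half-edges of the first set one at a time. This takes at least $dk/2$ steps. Until the second set is hit, each step hits it with probability at least $k/N$. The two sets thus form a hole with probability at most $\exp(-dk^2/2N)\le d^{-2k}$.

There are at most $(eN/k)^{2k}$ choices of the sets, so such a hole exists with probability at most $(e/(4\ln d))^{2k}\to0$. For fixed $d$, the configuration is a simple graph with probability bounded away from zero. Hence $h(G)\le k$ with probability tending to one.

### 2. Incomplete rounds

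Let $G$ be $d$-regular, with all nontrivial adjacency eigenvalues at most $\lambda$ in absolute value. We may assume $T\le N^2/2$. Fix $\delta$, and apply Lemma 1 with $K=1$ and $m=N\ge M$. Executed gates only join classes that are not separated, including a class and itself. Over the ordered pairs of such classes,
$$
\sum|P||P'|\le2T+2\delta N^2+N .
$$
By the expander mixing lemma [22], at most $d|P||P'|/N+\lambda\sqrt{|P||P'|}$ ordered pairs in $P\times P'$ are edges. Also, $(\sum_P\sqrt{|P|})^2\le MN$. The executed fraction of the edges is therefore at most
$$
\frac{2T}{N^2}+2\delta+\frac1N+\frac{M\lambda}{d}.
$$
Random regular graphs have $\lambda\le2\sqrt{d-1}+o(1)$ [23]. Since $\delta$ is arbitrary, the bound stated in Section V follows. Conversely, the first $T$ SWAPs of the swap network act on distinct pairs. With a random placement they cover a fraction $T/\binom N2$ of the edges in expectation.

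### 3. Degree three

In a random 3-regular graph, every set $X$ of at most $N/2$ nodes has at least $\frac2{11}|X|$ outgoing edges, with probability tending to one [24].

Consider a schedule that implements such a graph, and let $V_y$ be the set of qubits that ever occupy position $y$. Each SWAP changes two positions, so $\sum_y|V_y|\le N+2T$.

A qubit outside $V_y$ stays on one side of $y$. These qubits form a left set and a right set with no edge between them, each of size at least $\min\{y,N+1-y\}-|V_y|$. Distribute $V_y$ between the two sides so that the cut is as small as possible. Each node of $V_y$ then has at most one cut edge, since otherwise moving it would reduce the cut. Every cut edge has an endpoint in $V_y$, so
$$
|V_y|\ge\tfrac2{11}\big(\min\{y,N+1-y\}-|V_y|\big).
$$
Thus $|V_y|\ge\frac2{13}\min\{y,N+1-y\}$. Summing over $y$ gives $N+2T\ge N^2/26$, which is Eq. (2). ∎
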